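\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\mF{\mathcal{F}}
\def\mG{\mathcal{G}}
\def\bA{\mathbf{A}}
\def\be{\mathbf{e}}
\def\vol{\mathrm{vol}}

\title{Exact D3-brane Description of Wilson Loops\\ with an Arbitrary Null Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the D3-branes dual to the Wilson loops of Ishizeki, Kruczenski and Tirziu in the rank $k$ symmetric representation. The contour is a line or a circle displaced along a null direction by an arbitrary function. The brane is a level set of the dimension-one bulk-to-boundary propagator integrated along the contour, and its gauge field is a similar integral. The solution is exact in the profile and in $\kappa=k\sqrt{\lambda}/4N$. For every profile we construct a smooth non-degenerate world-volume that ends on the contour, and we compute its flux and action. This solves the problem of the closed loops posed in arXiv:0805.4719.
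\end{abstract}

\noindent\textbf{Keywords:} D-branes, Wilson loops, AdS/CFT correspondence

\section{Introduction and Summary}\label{first}

A Wilson loop of $\mathcal N=4$ SYM theory in the fundamental representation is computed at strong coupling by a string that ends on the contour \cite{Maldacena,ReyYee}. Large representations require branes with $k$ units of electric flux. The rank $k$ antisymmetric representation corresponds to a D5-brane and the rank $k$ symmetric representation to a D3-brane \cite{DF,Yamaguchi,GP}. The first problem reduces to that of the string, since Hartnoll showed that every minimal surface gives a D5-brane \cite{Hartnoll}. No such reduction is known for the second. The D3-brane is a hypersurface in $AdS_5$, and it has to be found anew for each contour.

Exact D3-branes are known for the line and the circle \cite{ReyYee,DF}, for parallel lines \cite{GKMTZ,Fiol}, and for some $1/4$ BPS operators supported on a line or a circle \cite{DGRT}. Other cases have been studied at small deformation or for $k\gg N$ \cite{CST,CS}. The most general result known to us is due to Fiol, G\"uijosa and Pedraza \cite{FGP}, who found the brane for an arbitrary time-like trajectory. Their solution is purely retarded. After continuation to a space-like contour it describes deformations with one sign of the frequency. A real deformation contains both signs, and the equations of motion couple them.

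Ishizeki, Kruczenski and Tirziu \cite{IKT} found the strings for a family of space-like contours that contains an arbitrary function $u$. In the coordinates $(x^+,x^-,x^1,x^2)$ these contours are
\begin{equation}\label{contours}
c(s)=(u(s),0,s,0)\quad\text{(line)}\ ,\qquad
c(s)=(u(s),0,\cos s,\sin s)\quad\text{(loop)}\ .
\end{equation}
Kluso\v{n} \cite{Kluson} studied the corresponding branes for the line, and he posed the D3-brane for the loop as an open problem. The D3-brane in $AdS_5$ proposed there for the line fills the $x^\pm$ directions, and the arbitrary function enters only its gauge field. Its embedding is therefore the same for all profiles and does not pinch off on the contour.

In this paper we solve the problem for both contours. We assume only that $u$ is of class $C^2$, with $u,\dot u,\ddot u$ bounded, and periodic in the case of the loop. It need not be small. For $\kappa>0$ and $\gamma=\sqrt{1+\kappa^2}$, the embedding and the gauge field in Poincar\'e coordinates $(x,z)$ are
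\begin{equation}\label{main}
\boxed{\;
\Phi\equiv\frac1\pi\int\frac{z\,ds}{(x-c(s))^2+z^2}=\frac1\gamma\ ,\qquad
2\pi\alpha' A=\frac{i\gamma R^2}{\pi}\,dx^\mu\!\int\frac{\dot c_\mu(s)\,ds}{(x-c(s))^2+z^2}\ ,\;}
\end{equation}
where $R$ is the radius of $AdS_5$. We establish three statements.
\begin{enumerate}
\item The hypersurface $\Phi=1/\gamma$ is smooth, and (\ref{main}) solves all the D3-brane equations of motion wherever the Born--Infeld determinant is non-zero.
\item The complexified hypersurface contains a smooth world-volume $H^2\times S^2$ on which this determinant vanishes nowhere. It ends on the contour $c$, and as $\kappa\to0$ it collapses onto the string of \cite{IKT}.
\item This world-volume carries $k=4N\kappa/\sqrt\lambda$ units of flux. With the boundary terms of \cite{DF}, its action for every $u$ is
\begin{equation}\label{result}
S_{\rm line}=0\ ,\qquad
S_{\rm loop}=-2N\left(\kappa\sqrt{1+\kappa^2}+\sinh^{-1}\kappa\right)\ .
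\end{equation}
\end{enumerate}
To our knowledge these are the first exact D3-branes for a family of real space-like contours with an arbitrary function. The values (\ref{result}) equal those of the straight line and the round circle. One expects this, because a boost rescales $u$ and because the rainbow diagrams do not depend on $u$ \cite{IKT}. The brane itself depends on $u$ non-linearly, unlike the string.

The proof of the first statement rests on a change of conformal frame that sends the null plane $x^-=0$ to infinity. In the new frame (\ref{main}) obeys the abelian Bogomol'nyi equation in $2+1$ dimensions, and its scalar is given by an integral of Whittaker's type \cite{Whittaker}. It is known that the Bogomol'nyi equation implies the Born--Infeld equations, both in flat space \cite{CM,Gibbons} and in a D3-brane background \cite{GKMTZ}, and we use the argument of \cite{GKMTZ} for this step. What is new is the reduction of the contours (\ref{contours}) to that equation, the resulting solution (\ref{main}), and its global analysis.

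Several questions remain. We work with a classical probe, and we do not prove that the saddle we construct is the dominant one. We prove non-degeneracy on the world-volume that computes the action, and we do not claim it on the whole real Lorentzian section. It would also be interesting to treat contours whose projection to the $(x^1,x^2)$ plane is not a line or a circle, and the pp-wave solutions of \cite{IKT}.

Section \ref{second} verifies the equations of motion. Section \ref{third} constructs the world-volume, and section \ref{fourth} evaluates its flux and action. Appendix \ref{appendix} contains the elementary bounds used in section \ref{third}.

\section{D3-brane in $AdS_5$}\label{second}

We measure lengths in units of $R$, so that the metric is
\begin{equation}
g=\frac{1}{z^2}\left(2dx^+dx^-+(dx^1)^2+(dx^2)^2+dz^2\right)\ .
\end{equation}
The brane sits at a point of $S^5$. The electric field for a space-like Wilson loop is imaginary, so we allow complex fields from the start. We use the action that appears in the weight $e^{-S}$,
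\begin{equation}\label{action}
S_{\rm bulk}=\frac{N}{2\pi^2}\int(\omega-C)\ ,\qquad
\omega=\sqrt{\det\bA}\;d^4\xi\ ,\qquad
\bA_{\alpha\beta}=g_{\alpha\beta}+\mF_{\alpha\beta}\ ,
\end{equation}
where $\mF=2\pi\alpha'dA/R^2=2\pi\,dA/\sqrt\lambda$. Let $\vol=\sqrt{\det g}\,d^5x$ be the volume form of $AdS_5$, which is imaginary on the Lorentzian section. The usual Ramond--Ramond potential, proportional to $d^4x/z^4$, is
\begin{equation}\label{C4}
C=\iota_V\vol\ ,\qquad V=-z\partial_z=\nabla\log(1/z)\ ,\qquad dC=4\,\vol\ .
\end{equation}

To treat the two contours together we introduce embedding coordinates
\begin{equation}
Y^\pm=\frac{x^\pm}{z}\ ,\quad
Y^0=\frac{1+x\cdot x+z^2}{2z}\ ,\quad
(Y^1,Y^2,Y^3)=
\begin{cases}
(Z,\,x^1/z,\,x^2/z)&\text{(line)}\ ,\\
(x^1/z,\,x^2/z,\,Z)&\text{(loop)}\ ,
\end{cases}
\end{equation}
where $Z=(1-x\cdot x-z^2)/2z$. Indices $a,b,c$ take the values $0,1,2$ and are contracted with $\eta_{ab}=\mathrm{diag}(-1,1,1)$. Then $AdS_5$ is the quadric
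\begin{equation}\label{quadric}
Y_aY^a+(Y^3)^2+2Y^+Y^-=-1\ .
\end{equation}
The denominator $\Delta(s)=(x-c(s))^2+z^2$ in (\ref{main}) becomes
\begin{equation}\label{D}
\frac{\Delta(s)}{2z}=D(s)\equiv n_a(s)Y^a-u(s)Y^-\ ,\qquad
n_a=
\begin{cases}
\left(\frac{s^2+1}{2},\frac{s^2-1}{2},-s\right)&\text{(line)}\ ,\\[2pt]
(1,-\cos s,-\sin s)&\text{(loop)}\ .
\end{cases}
\end{equation}
In both cases, with $\epsilon_{012}=1$,
\begin{equation}\label{nid}
n_an^a=0\ ,\qquad n_a\dot n_b-n_b\dot n_a=-\epsilon_{abc}n^c\ .
\end{equation}

We work in the open set $\Omega$ of complex points of (\ref{quadric}) at which $\inf_s\mathrm{Re}\,D/n_0>0$. Its real points in the Poincar\'e patch are the points that are space-like separated from the whole contour. The function
\begin{equation}\label{Phi}
\Phi=\frac1{2\pi}\int\frac{ds}{D(s)}
\end{equation}
is holomorphic on $\Omega$ and can be differentiated under the integral sign. We denote the level set $\Phi=1/\gamma$ by $\Sigma$.

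Since $d\dot\Delta=-2\dot c_\mu dx^\mu$, the field strength of (\ref{main}) is
\begin{equation}\label{F}
\mF=\frac{i\gamma}{2\pi}\int ds\,\frac{d\Delta\wedge d\dot\Delta}{\Delta^2}
=\frac{i\gamma}{2\pi}\int ds\;d\log\Delta\wedge\partial_s\,d\log\Delta\ .
\end{equation}
Here $d$ acts on the bulk point at fixed $s$. Multiplying $\Delta$ by an $s$-independent function adds a total $s$-derivative to the integrand. Its integral vanishes, by periodicity for the loop and because $d\log\Delta\to0$ as $s\to\pm\infty$ for the line. We may therefore replace $\Delta$ by $D$, and this defines $\mF$ on all of $\Omega$.

Consider first the region $Y^-\neq0$. There we use a second set of Poincar\'e coordinates,
\begin{equation}
\phi=Y^-\ ,\quad w^a=\frac{Y^a}{Y^-}\ ,\quad w^3=\frac{Y^3}{Y^-}\ ,\qquad
g=\phi^2\left(dw_adw^a+(dw^3)^2\right)+\frac{d\phi^2}{\phi^2}\ .
\end{equation}
We fix the orientation by $\vol=i\phi^3d\phi\wedge d^4w$. Then $C$ differs from $i\phi^4d^4w$ by a closed form, which does not affect the equations of motion. In these coordinates
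\begin{equation}
D=\phi\,\ell\ ,\qquad \ell(s)=n_a(s)w^a-u(s)\ ,
\end{equation}
and $\ell$ depends on neither $\phi$ nor $w^3$. The implicit equation $\Phi=1/\gamma$ thus becomes the graph
\begin{equation}\label{graph}
\phi(w)=\frac{\gamma}{2\pi}\int\frac{ds}{n_a(s)w^a-u(s)}\ .
\end{equation}
Replacing $\Delta$ by $\ell$ in (\ref{F}) and using (\ref{nid}), we obtain
\begin{equation}\label{bog}
\mF_{ab}=-\frac{i\gamma}{2\pi}\,\epsilon_{abc}\int\frac{n^c\,ds}{\ell^2}
=i\epsilon_{abc}\,\partial^c\phi\ ,\qquad
\mF_{a3}=0\ ,\qquad\partial_3\phi=0\ .
\end{equation}
This is the Bogomol'nyi equation.

We now show that (\ref{bog}) implies the equations of motion. Take the $w$'s as world-volume coordinates, and for a general configuration write $p_a=\partial_a\phi$ and $\mF_{ab}=i\epsilon_{abc}B^c$. The determinant of $\bA$ is even under a simultaneous change of sign of $\partial_3\phi$ and $\mF_{a3}$. These quantities therefore enter it only at second order, as do the derivatives of the $S^5$ coordinates. When they vanish, the non-zero entries of $\bA$ are
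\begin{equation}
\bA_{ab}=g_{ab}+i\epsilon_{abc}B^c\ ,\qquad
g_{ab}=\phi^2\eta_{ab}+\phi^{-2}p_ap_b\ ,\qquad
\bA_{33}=\phi^2\ .
\end{equation}
The $3\times3$ block has determinant $\det g_{ab}-g_{ab}B^aB^b$, so that
\begin{equation}\label{det}
-\det\bA=\phi^8+\phi^4(p\cdot p+B\cdot B)+(p\cdot B)^2
=(\phi^4+p\cdot B)^2+\phi^4\,(p-B)\cdot(p-B)\ .
\end{equation}
Our configuration has $B=p$. On it we choose the square root
\begin{equation}\label{omega}
\omega=iQ\,\phi^4d^4w\ ,\qquad
Q=1+\frac{p\cdot p}{\phi^4}
=1+\frac{\gamma^2}{4\pi^2}\int\frac{n_a\,ds}{D^2}\int\frac{n^a\,ds'}{D^2}\ .
\end{equation}
Near any point with $Q\neq0$, equation (\ref{det}) gives for an arbitrary nearby configuration
\begin{equation}\label{exact}
\omega-i\phi^4d^4w=i\,p\cdot B\;d^4w+\dots=\mF\wedge d\phi\wedge dw^3+\dots\ ,
\end{equation}
where the dots are of second order in the deviation from (\ref{bog}). The displayed term is an exact form. Hence the action is stationary under all compactly supported variations of $\phi$, of the gauge field and of the position on $S^5$. The equations for the four coordinates $w$ follow from these by reparametrization invariance.

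Equation (\ref{exact}) also gives the two-form $\mG$ conjugate to the field strength. It is defined by $\delta\omega=\delta\mF\wedge\mG$ at fixed embedding, so
\begin{equation}\label{G}
\mG=d\phi\wedge dw^3=\frac{dY^-}{Y^-}\wedge dY^3\ .
\end{equation}

It remains to include the locus $Y^-=0$, which the coordinates $w$ do not cover. There $u$ drops out of (\ref{Phi}), and the integral gives $\Phi^{-2}=-Y_aY^a=1+(Y^3)^2$. So $\Sigma$ meets this locus at $Y^3=\pm\kappa$, where $d\Phi\neq0$. Away from it we have $\partial_\phi\Phi=-\Phi/\phi\neq0$ at fixed $w$. Thus $\Sigma$ is smooth, and its part with $Y^-\neq0$ is dense.

The relation $\vol=d\Phi\wedge\varpi$ now defines a holomorphic four-form $\varpi$ on $\Sigma$ without zeros. For $Y^-\neq0$ it equals $-i\gamma\phi^4d^4w$. Consequently $\omega=-Q\varpi/\gamma$ extends holomorphically to all of $\Sigma$, and it vanishes exactly where $Q$ does. By continuity the equations of motion hold at every point of $\Sigma$ with $Q\neq0$. This proves the first statement. The reality of $u$ was not used.

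Let us compare (\ref{main}) with the known solutions, taking the line for definiteness. Put $r^2=2x^+x^-+(x^2)^2+z^2$. For $u=0$ we have $\Phi=z/r$, and $\Sigma$ is the cone $2x^+x^-+(x^2)^2=\kappa^2z^2$ of \cite{ReyYee,DF}.

Next let $u$ be complex and extend to a bounded holomorphic function in the upper half plane. For $r^2>0$ and small $x^-$, the function $\Delta$ has a single zero $s_*$ there. Evaluating $\Phi$ by its residue turns the embedding into
\begin{equation}
(x-c(s_*))^2=-z^2\ ,\qquad (x-c(s_*))\cdot\left(-i\dot c(s_*)\right)=-\gamma z\ .
\end{equation}
This is the light-ray embedding of \cite{FGP}, with the four-velocity continued to $-i\dot c$.

A real profile mixes the two signs of the frequency. For $u=u_0\cos qs$, for example, the expansion of the exact function $\Phi$ begins with
\begin{align}
\Phi=\frac zr\Big[\,1&+\frac{u_0x^-}{r^2}(1+qr)e^{-qr}\cos qx^1\nonumber\\
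&+\frac{(u_0x^-)^2}{4r^4}\left(3+(3+6qr+4q^2r^2)e^{-2qr}\cos2qx^1\right)+\dots\Big]\ .
\end{align}
The $x^1$-independent term of second order comes from the product of the two frequencies.

\section{D3-brane on $H^2\times S^2$}\label{third}

For $u=0$ the real section of $\Sigma$ is $H^2\times dS_2$. The flux and the action are defined after a Wick rotation of $dS_2$ to $S^2$. For $u\neq0$ we have to find the corresponding real four-dimensional surface inside the complex hypersurface $\Sigma$.

Let $y^a$ be a real point of $H^2$, so that $y\cdot y=-1$ and $y^0>0$, and put $E(s)=n(s)\cdot y>0$. Complete $y$ to an oriented orthonormal frame $(y,\be_1,\be_2)$. By (\ref{nid}), the components of $n_a/E$ in this frame are $(1,-\cos\theta,-\sin\theta)$, where $d\theta=ds/E$. We write
\begin{equation}
\langle f\rangle=\frac1{2\pi}\int\frac{f\,ds}{E}=\frac1{2\pi}\int_0^{2\pi}f\,d\theta\ .
\end{equation}
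The functions $n\cdot m/E$ with constant $m^a$ are precisely the linear combinations of $1$, $\cos\theta$ and $\sin\theta$. There is therefore a unique decomposition
\begin{equation}\label{decomp}
u=n\cdot m(y)+E\,v\ ,\qquad
\langle v\rangle=\langle v\cos\theta\rangle=\langle v\sin\theta\rangle=0\ ,
\end{equation}
and it depends smoothly on $y$. We show in appendix \ref{appendix} that $|v|\le\nu$ for a constant $\nu$ independent of $y$ and $s$. We also show there that the matrix $M_{ij}=\be_i\cdot\partial_{\be_j}m$ is bounded on $H^2$.

We make the ansatz
\begin{equation}\label{ans1}
Y^a=\Lambda\,y^a+t\,m^a(y)\ ,\qquad Y^-=t\ .
\end{equation}
Then $D=E\,(\Lambda-tv)$, and the equation of $\Sigma$ becomes
\begin{equation}\label{Lambda}
\left\langle\frac1{\Lambda-tv}\right\rangle=\frac1\gamma\ .
\end{equation}
Suppose that $\delta=|t|\nu<1/6$. On the circle $|\Lambda-\gamma|=1/3$ we have, using $\gamma\ge1$,
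\begin{equation}
\left|\left\langle\frac1{\Lambda-tv}\right\rangle-\frac1\Lambda\right|
\le\frac{\delta}{|\Lambda|(|\Lambda|-\delta)}
<\frac1{3\gamma|\Lambda|}=\left|\frac1\Lambda-\frac1\gamma\right|\ .
\end{equation}
By Rouch\'e's theorem (\ref{Lambda}) has exactly one root $\Lambda(y,t)$ inside this circle, and the root is simple. It is thus holomorphic in $t$ and smooth in $y$. At $t=0$ we have $\Lambda=\gamma$ and $\partial_t\Lambda=\langle v\rangle=0$. The same argument applies at each $y$ with $\nu$ replaced by $\sup_s|v|$, so the Schwarz lemma gives
\begin{equation}\label{schwarz}
|\Lambda-\gamma|\le12\,|t|^2\sup_s|v|^2\ .
\end{equation}

Let $(\vartheta,\chi)$ be polar coordinates on $S^2$, and let $b>0$ be a small constant. We complete the ansatz by
\begin{equation}\label{ans2}
t=b\kappa\sin\vartheta\,e^{i\chi}\ ,\qquad
Y^3=K\cos\vartheta\ ,\qquad
Y^+=\frac{K^2}{2b\kappa}\sin\vartheta\,e^{-i\chi}-\Lambda\,y\cdot m-\frac t2\,m\cdot m\ ,
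\end{equation}
where $K=\sqrt{\Lambda^2-1}=\kappa\,(1+O(b^2))$. Direct substitution shows that (\ref{quadric}) holds. Moreover $\mathrm{Re}\,D\ge(\gamma-\frac12)E$, so the point lies in $\Omega$. Equations (\ref{ans1}) and (\ref{ans2}) therefore define a smooth map from $H^2\times S^2$ to $\Sigma$.

For $u=0$ and $b=1/\sqrt2$ this map is the Euclidean brane of \cite{DF}, and other values of $b$ give boosts of it. Choosing $b$ small amounts to performing the Wick rotation in a Lorentz frame in which the profile is small. For this reason we need no restriction on the size of $u$.

We next compute the pull-back of $\omega$. Let $\vol_H$ and $\vol_S$ be the unit area forms of the two factors. At fixed $y$ the function $K$ depends only on $t$, so the restriction of (\ref{G}) to the sphere is
\begin{equation}\label{GS}
\mG\big|_{S^2}=K\,\frac{dt}{t}\wedge d\cos\vartheta=iK\,\vol_S\ .
\end{equation}
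From $w^a=(\Lambda/t)\,y^a+m^a$ we obtain
\begin{equation}
dw^0\wedge dw^1\wedge dw^2=\det\left(\frac\Lambda t+M\right)d\left(\frac\Lambda t\right)\wedge\vol_H\ .
\end{equation}
At fixed $y$ we also have $d(\Lambda/t)=-(\Lambda-t\partial_t\Lambda)\,dt/t^2$. Inserting these expressions and $dt\wedge dw^3=\mG$ in (\ref{omega}), we find
\begin{equation}\label{pull}
\omega=Q\,K\,(\Lambda-t\partial_t\Lambda)\det(\Lambda+tM)\;\vol_H\wedge\vol_S\ .
\end{equation}
By continuity this holds also at the poles, where $t=0$.

With $f=(\Lambda-tv)^{-2}$, the first factor in (\ref{pull}) is
\begin{equation}
Q=1-\gamma^2\left(\langle f\rangle^2-\langle f\cos\theta\rangle^2-\langle f\sin\theta\rangle^2\right)
=\frac{\kappa^2}{\gamma^2}+O(t^2)\ ,
\end{equation}
where we used (\ref{decomp}) and (\ref{schwarz}). Cauchy's estimate gives $\Lambda-t\partial_t\Lambda=\gamma+O(t^2)$, and the determinant in (\ref{pull}) is $\gamma^2+O(t)$. Since $|t|\le b\kappa$, we conclude that
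\begin{equation}\label{nondeg}
\omega=\kappa^3\gamma\,(1+O(b))\,\vol_H\wedge\vol_S\ ,
\end{equation}
uniformly on $H^2\times S^2$ and for $\kappa$ in any bounded interval.

We fix $b$ so small that (\ref{nondeg}) has no zeros. Then the map is an immersion, and its tangent spaces span those of $\Sigma$ over the complex numbers. The equations of motion are holomorphic and covariant, so they pull back under such a map. We have thus obtained a smooth solution on the real manifold $H^2\times S^2$, with $\det\bA\neq0$ everywhere. In appendix \ref{appendix} we check that $z$ is finite on it, and that
\begin{equation}\label{bc}
z\to0\ ,\qquad x^\mu=c^\mu(s_0)+O(z)
\end{equation}
when $y$ approaches the boundary point $s_0$ of $H^2$. So the brane pinches off on the contour.

Finally let $\kappa\to0$ at fixed $b$. The sphere shrinks, and the limiting surface is
\begin{equation}
Y^a=y^a\ ,\qquad Y^3=Y^-=0\ ,\qquad Y^+=-y\cdot m=\langle u/E\rangle\ .
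\end{equation}
For the line this reads
\begin{equation}
x^-=x^2=0\ ,\qquad x^+=\frac2\pi\int\frac{z^3\,u(s)\,ds}{\left((s-x^1)^2+z^2\right)^2}\ .
\end{equation}
The kernel multiplies the Fourier mode $e^{iqs}$ by $(1+|q|z)e^{-|q|z}$, which is the string solution of \cite{IKT}. For the loop we obtain its conformal image. This proves the second statement.

\section{Electric flux and on-shell action}\label{fourth}

The number of fundamental strings is $-i$ times the momentum conjugate to $A$, integrated over the sphere \cite{DF}. Equation (\ref{GS}) gives
\begin{equation}\label{flux}
k=-i\,\frac{N}{2\pi^2}\frac{2\pi}{\sqrt\lambda}\int_{S^2}\mG
=\frac{N}{\pi\sqrt\lambda}\int_{S^2}K\,\vol_S=\frac{4N\kappa}{\sqrt\lambda}\ .
\end{equation}
In the last step we used that $K$ is holomorphic in $t$. Its average over $\chi$ is therefore its value $\kappa$ at $t=0$.

The action has to be supplemented by Legendre transforms with respect to the gauge field and the radial coordinate \cite{DGO,DF}. On a cut-off region $U\subset H^2$ the total is
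\begin{equation}\label{Stot}
S=\frac{N}{2\pi^2}\left[\int_{U\times S^2}\left(\omega-C-\mF\wedge\mG\right)
-\int_{\partial U\times S^2}\iota_J\omega\right]\ ,\qquad
J^\alpha=(\bA^{-1})^{\alpha\beta}_S\,\partial_\beta\log\frac1z\ ,
\end{equation}
where the subscript $S$ denotes the symmetric part. The last term is $1/z$ times its conjugate momentum. The Wess--Zumino term does not contribute to that momentum, because $\iota_VC=0$. As in \cite{DF}, the action is defined in the gauge (\ref{C4}).

We first show that (\ref{Stot}) does not depend on $u$. Replace $u$ by $\varepsilon u$, where $\varepsilon$ is complex and $|\varepsilon|<2$. Then $m\to\varepsilon m$, $v\to\varepsilon v$ and $\Lambda(y,t)\to\Lambda(y,\varepsilon t)$. We take $b$ small enough for section \ref{third} to apply to this whole family. All integrands in (\ref{Stot}) are then holomorphic in $\varepsilon$.

The substitution $(\varepsilon,\chi)\to(e^{i\beta}\varepsilon,\chi-\beta)$ leaves $\varepsilon t$ unchanged. By (\ref{ans1}) and (\ref{ans2}) it leaves $Y^a$ and $Y^3$ unchanged, and it acts on the remaining coordinates as
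\begin{equation}
Y^\pm\to e^{\pm i\beta}\,Y^\pm\ .
\end{equation}
This is an isometry that preserves $z$ and $C$. The substitution also preserves $D(s)$, and hence $\mF$. After integration over $\chi$, each integrand in (\ref{Stot}) is therefore a holomorphic function of $\varepsilon$ that depends only on $|\varepsilon|$. Such a function is constant. For any $U$ we may thus evaluate (\ref{Stot}) at $u=0$.

The remaining calculation is that of \cite{DF}, which we repeat in the present variables. Write $\gamma=\cosh\alpha$ and $\kappa=\sinh\alpha$. At $u=0$ the branes are surfaces of constant $\alpha$ in the metric $d\alpha^2+\gamma^2g_{H^2}+\kappa^2g_{S^2}$. On them $\mF=i\gamma\,\vol_H$ and $\mG=i\kappa\,\vol_S$, while
\begin{equation}
\omega=\kappa^3\gamma\;\vol_H\wedge\vol_S\ ,\qquad
C=\kappa^2\gamma^2\,\partial_\alpha\log\frac1z\;\vol_H\wedge\vol_S\ .
\end{equation}
Along $H^2$ the matrix $(\bA^{-1})_S$ is $\kappa^{-2}$ times the inverse of the unit metric.

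For the line we use the half-plane metric $(ds_0^2+d\sigma^2)/\sigma^2$ and the cut-off $\sigma\ge\sigma_0$. Here $1/z=\gamma/\sigma$, so $\omega=C$. The two Legendre terms in the bracket in (\ref{Stot}) are $+4\pi\kappa\gamma/\sigma_0$ and $-4\pi\kappa\gamma/\sigma_0$ per unit length. Hence $S_{\rm line}=0$.

For the loop we put $y^0=\cosh\rho$ and use the cut-off $\rho\le\rho_0$. With $\zeta=\cos\vartheta$ we have $1/z=\gamma\cosh\rho+\kappa\zeta$, and
\begin{equation}
\omega-C=-\frac{\kappa^2\gamma\,\zeta}{\gamma\cosh\rho+\kappa\zeta}\;\vol_H\wedge\vol_S\ .
\end{equation}
Up to terms that vanish as $\rho_0\to\infty$, the three contributions are
\begin{align}
\int(\omega-C)&=4\pi^2\kappa^2\int_{-1}^1\zeta\log(\gamma+\kappa\zeta)\,d\zeta=4\pi^2(\kappa\gamma-\alpha)\ ,\nonumber\\
-\int\mF\wedge\mG&=8\pi^2\kappa\gamma\,(\cosh\rho_0-1)\ ,\\
-\int\iota_J\omega&=-4\pi^2\kappa\gamma^2\int_{-1}^1\frac{\sinh^2\rho_0\;d\zeta}{\gamma\cosh\rho_0+\kappa\zeta}
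=-8\pi^2\kappa\gamma\cosh\rho_0\ .\nonumber
\end{align}
Their sum gives $S_{\rm loop}=-2N(\kappa\gamma+\alpha)$. This proves the third statement. For every profile, the contribution $e^{-S_{\rm loop}}$ of the brane (\ref{main}) thus equals that of the round loop, which was matched with the Gaussian matrix model in \cite{DF,HK}.

\appendix
\section{Bounds on the world-volume}\label{appendix}

Here we derive the properties of the decomposition (\ref{decomp}) used in section \ref{third}. Let $P$ be the orthogonal projection onto the span of $1$, $\cos\theta$ and $\sin\theta$. It satisfies $\sup|Pf|\le3\sup|f|$. For any vector $m_0$ we have
\begin{equation}\label{proj}
v=(1-P)\,\frac{u-n\cdot m_0}{E}\ ,\qquad
\frac{n\cdot(m-m_0)}{E}=P\,\frac{u-n\cdot m_0}{E}\ .
\end{equation}

We label $y$ by $(s_0,\sigma)$, with the boundary of $H^2$ at $\sigma=0$. For the line these are the half-plane coordinates, defined by $y^0+y^1=1/\sigma$ and $y^2=s_0/\sigma$. For the loop we set $y=(\cosh\rho,\sinh\rho\cos s_0,\sinh\rho\sin s_0)$ and $\sigma=e^{-\rho}$. Then
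\begin{equation}
E=\frac{(s-s_0)^2+\sigma^2}{2\sigma}\quad\text{(line)}\ ,\qquad
E=\sigma+\sinh\rho\,\left(1-\cos(s-s_0)\right)\quad\text{(loop)}\ .
\end{equation}

For $\sigma>1/2$ the function $u/E$ is uniformly bounded, and we take $m_0=0$. For $\sigma\le1/2$ we define $m_0$ by
\begin{equation}
n\cdot m_0=
\begin{cases}
u(s_0)+\dot u(s_0)\,(s-s_0)&\text{(line)}\ ,\\
u(s_0)+\dot u(s_0)\sin(s-s_0)&\text{(loop)}\ .
\end{cases}
\end{equation}
By Taylor's theorem $|u-n\cdot m_0|$ is at most a constant times $(s-s_0)^2$ for the line, and a constant times $1-\cos(s-s_0)$ for the loop. So $(u-n\cdot m_0)/E=O(\sigma)$, uniformly in $s$ and $s_0$. By (\ref{proj}), both $\sup_s|v|$ and the components of $m-m_0$ in the frame $(y,\be_1,\be_2)$ are then bounded by a constant times $\min(\sigma,1)$. In particular $\nu$ is finite.

The conditions in (\ref{decomp}) can be written as $\int(u-n\cdot m)\,n_aE^{-3}ds=0$. Differentiating along $\be_j$ gives
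\begin{equation}
\frac{n\cdot\partial_{\be_j}m}{E}=-3P\left(v\,\frac{n\cdot\be_j}{E}\right)\ .
\end{equation}
Since $|n\cdot\be_j|\le E$, the right side is at most $9\nu$ in absolute value. Hence $M_{ij}$ is bounded.

Next we check that $1/z$ has no zeros. For the line, $1/z=Y^0+Y^1$ is the limit of $D/n_0$ as $s\to\infty$, so its real part is positive in $\Omega$. For the loop, the bounds above show that $m^0/y^0$ is bounded. Therefore
\begin{equation}
\frac1z=Y^0+Y^3=(\gamma\cosh\rho+\kappa\cos\vartheta)\,(1+O(b))\ ,
\end{equation}
which is non-zero for small $b$.

Finally let $\sigma\to0$ with $s_0$ in a compact set. The frame vectors have components of order $1/\sigma$, so $m^a=O(1)$ and $y\cdot m=y\cdot m_0+O(\sigma)$. Also $\Lambda=\gamma+O(\sigma^2)$ by (\ref{schwarz}). Put $L=1/\sigma$ for the line and $L=\cosh\rho$ for the loop. In both cases $-y\cdot m_0=L\,u(s_0)$. Equations (\ref{ans1}) and (\ref{ans2}) then give
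\begin{equation}
Y^a=\gamma y^a+O(1)\ ,\quad
Y^+=\gamma L\,u(s_0)+O(1)\ ,\quad
Y^-,Y^3=O(1)\ ,\quad
\frac1z=\gamma L+O(1)\ .
\end{equation}
Multiplying the embedding coordinates by $z$, we obtain (\ref{bc}).

\end{document}
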